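\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Localized solutions of nonlinear Klein--Gordon systems\\ can be mixing but not hyperbolic}
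\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a logarithmic gap, which nonsingular smooth flows on compact manifolds are carried by exponentially localized solutions of Poincar\'e-invariant Klein--Gordon systems on $\R^n$. Such a flow must have an adapted one-form, and its derivative must grow subexponentially. Conversely, every flow with an adapted one-form and a logarithmically integrable growth rate occurs, already for a $C^\infty$-small perturbation of the $\mathbf O(N)$ model.

In particular, in every dimension there are smooth, exponentially localized solutions which are \emph{mixing} in time. They are not asymptotically almost periodic, so Soffer's Petite Conjecture is false for systems. This remains so for $\mathbf U(1)$-invariant systems with coercive energy.

The construction joins a tail with time-spectrum in the spectral gap to a core supplied by the Nash--G\"unther perturbation theorem. The obstruction to hyperbolicity comes from analytic continuation on the complex mass shell and holds for every smooth potential.
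\end{abstract}

\section{Introduction}

A nonlinear wave on an unbounded space loses energy by radiation, and the part which stays behind is expected to be simple. A.~Komech and A.~Komech \cite{KK07} proved this for the Klein--Gordon field coupled to one $\mathbf U(1)$-invariant polynomial oscillator: the attractor consists of the solitary waves $\phi(x)e^{-i\omega t}$. The mechanism is that the nonlinearity spreads the time-spectrum of any other motion beyond the spectral gap. Their motivation was Bohr's postulate on transitions between stationary states, and their underlying question was what the attractor of a dispersive Hamiltonian system looks like in general.

There are two conjectural answers. Komech's conjecture \cite{Ko} predicts that for \emph{generic} $\mathbf G$-invariant equations the attractor is formed by orbits of one-parameter subgroups of $\mathbf G$. Some genericity is needed because of the sine-Gordon breather. Soffer's \emph{Petite Conjecture} \cite{So06} allows for such exceptions. In the formulation of \cite{So24}, it asserts that a sufficiently regular localized solution of a dispersive equation is an asymptotically almost periodic function of time.

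We study the localized dynamics, with no genericity assumption, for the systems
\begin{equation}\label{KG}
\ddot\psi(x,t)=\Delta\psi(x,t)-\nabla U(\psi(x,t)),\qquad x\in\R^n,\quad \psi\in\R^N .
\end{equation}
Let $\varphi_t$ be a flow without fixed points on a closed manifold $M$. We ask whether \eqref{KG} can have a family of exponentially localized solutions
\begin{equation}\label{ansatz}
\psi_m(x,t)=\Phi(x,\varphi_{\eps t}m),\qquad m\in M,
\end{equation}
forming a copy of $M$ in the phase space. These solutions do not radiate, so they belong to the attractor. Solitary waves and breathers correspond to $M=S^1$.

Our main result is that the answer is governed by the growth of $\log\|D\varphi_t\|$. Suppose that the flow has an adapted one-form, a condition which any Lagrangian system imposes. If $\log\|D\varphi_t\|$ is integrable against $dt/(1+t^2)$, then the flow occurs, for a potential arbitrarily close to a given $\mathbf O(N)$-invariant potential with a ground state. If $\log\|D\varphi_t\|$ grows linearly, then the flow occurs for no potential. The first class contains mixing flows. Thus radiation rules out hyperbolic motion, but it does not force almost periodicity.

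\begin{remark}
The construction needs many components: $N$ is of the order of the square of the Nash dimension of $M$. We do not decide the Petite Conjecture for scalar equations, for polynomial potentials, or for Schr\"odinger equations. Our potentials are special, so they do not contradict Komech's conjecture. The obstruction, on the other hand, applies to all smooth potentials and all $N\ge1$, including the cubic and $\phi^4$ equations.
\end{remark}

The following earlier work is related to ours.
\begin{enumerate}
\item Attraction to solitary waves was extended to several oscillators \cite{KK10} and to discrete space-time \cite{Co}. For several oscillators there may also be solutions with finitely many frequencies. The destruction of periodic and quasiperiodic motions by radiation was studied in \cite{Si,SW}, and the existence problem for small breathers in \cite{GGSZ}. Breathers in periodic media were constructed in \cite{BCLS}.
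\item Tao \cite{T07} constructed compact attractors for high-dimensional Schr\"odinger equations. He calls a solution almost periodic if its orbit is precompact. Our orbits are precompact; we use the term in Bohr's sense. For a failure of soliton resolution with fixed profiles for the energy-critical wave equation, see \cite{CHS}.
\item The closest work is Tao's universality theorem \cite{T17}. A nonsingular compact flow embeds in a potential well, or in a wave system on a \emph{torus}, if and only if it has an adapted one-form. We take from \cite{T16,T17} this notion and the scheme of first prescribing the Gram matrix of a solution, then applying Nash's theorem, and finally reading off the potential. On a torus one may use solutions independent of $x$, and hyperbolic flows are allowed. On $\R^n$ the solution has to reach the vacuum without radiating. This is the main difficulty here, and it changes the answer.
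\end{enumerate}
We know of no earlier example of an exponentially localized mixing solution of a Poincar\'e-invariant semilinear system with a smooth potential.

The results are stated in Section~\ref{s-results}. Sections~\ref{s-pot}--\ref{s-glue} prove the main theorem. Section~\ref{s-mix} treats mixing solutions, and Section~\ref{s-obs} the obstructions. A kernel with spectrum in the gap is constructed in Appendix~\ref{s-app}.

\section{Main results}\label{s-results}

\subsection*{Model}
Throughout, $n\ge1$ and
\begin{equation}\label{U}
U\in C^\infty(\R^N),\qquad U(\psi)=\tfrac12|\psi|^2+O(|\psi|^3)\quad\text{as }\psi\to0 .
\end{equation}
The phase space is $\E=H^1\oplus L^2$. A smooth solution of \eqref{KG} defined for all $t\in\R$ is called \emph{localized} if $|\psi(x,t)|\le Ce^{-\kappa|x|}$ for some $C,\kappa>0$ independent of $t$.

Let $M$ be a closed connected Riemannian manifold, and let $X$ be a smooth, nowhere vanishing vector field on $M$ with flow $\varphi_t$.

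\begin{definition}
Equation \eqref{KG} \emph{realizes} $(M,X)$ if there are $\eps,\kappa>0$ and a smooth map $\Phi:\R^n\times M\to\R^N$ such that:
\begin{enumerate}
\item $\Phi$ and all its derivatives are $O(e^{-\kappa|x|})$;
\item the functions \eqref{ansatz} solve \eqref{KG};
\item $m\mapsto(\psi_m,\dot\psi_m)|_{t=0}$ is an injective immersion of $M$ into $\E$.
\end{enumerate}
\end{definition}

We measure the growth of the flow by the even, continuous, subadditive function
\[
\nu(t)=\log(1+|t|)+\max_{|t'|\le|t|}\ \max_{m\in M}\ \log\|D\varphi_{t'}(m)\|.
\]

\begin{assumption}\label{A}
There is a one-form $\theta$ on $M$ with $\theta(X)>0$ and $L_X\theta=d\ell$ for some smooth function $\ell$.
\end{assumption}
\begin{assumption}\label{B}
$\displaystyle\int_1^\infty\nu(t)\,t^{-2}\,dt<\infty$.
\end{assumption}

The form $\theta$ is called \emph{adapted} (strongly adapted in \cite{T17}). Any closed form with $\theta(X)>0$ will do, so every flow with a global cross-section has one. Assumption~\ref{B} allows polynomial growth of $D\varphi_t$, and even growth like $\exp(t/\log^2t)$.

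\subsection*{The main theorem}
We perturb an $\mathbf O(N)$-invariant potential which has a ground state.

\begin{assumption}\label{C}
$U_0(\psi)=\frac12|\psi|^2-\frac12G(|\psi|^2)$, where $G\in C^\infty(\R)$ and $G(0)=G'(0)=0$. The scalar equation $-\Delta Q+Q=G'(Q^2)Q$ has a smooth radial solution $Q(r)>0$, with $Q'(r)<0$ for $r>0$ and $Q(\infty)=0$.
\end{assumption}

The standard example is the cubic system $\ddot\psi=\Delta\psi-\psi+|\psi|^2\psi$ with $n\le3$; see \cite{BL}. An example for every $n$ is given in Section~\ref{s-mix}. Put
\[
\mathcal O=\{\psi\in\R^N:\ Q(5)\le|\psi|\le2Q(0)\}.
\]

\begin{theorem}[Main Theorem]\label{main}
Let Assumptions~\ref{A}, \ref{B}, \ref{C} hold, and let $N\ge N_0(\dim M)$. For every $j\in\mathbb N$ and $\eta>0$ there is $W\in C_0^\infty(\R^N)$, with $\supp W\subset\mathcal O$ and $\|W\|_{C^j}<\eta$, such that equation \eqref{KG} with $U=U_0+W$ realizes $(M,X)$. The map $\Phi$ is radial in $x$, and $\Phi(0,\cdot)$ is an embedding of $M$ into $\R^N$.
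\end{theorem}

\begin{corollary}[Mixing solutions]\label{cor-mix}
Let $U_0$ satisfy Assumption~\ref{C} and let $N\ge N_0(3)$. There are potentials $U=U_0+W$, with $W\in C_0^\infty(\mathcal O)$ arbitrarily small in $C^\infty$, for which \eqref{KG} has an invariant three-torus of localized solutions with minimal and mixing dynamics. For each of these solutions and each $\rho\in L^2(\R^n;\R^N)$, the function $\gamma(t)=(\psi(t),\rho)_{L^2}$ satisfies
\begin{equation}\label{mix}
\lim_{\tau\to\infty}\ \lim_{T\to\infty}\frac1T\int_0^T\gamma(t+\tau)\gamma(t)\,dt
=\Big(\lim_{T\to\infty}\frac1T\int_0^T\gamma(t)\,dt\Big)^2 .
\end{equation}
None of them is the sum of an almost periodic $L^2$-valued function and a remainder tending weakly to zero as $t\to+\infty$.
\end{corollary}

Free waves tend weakly to zero, so they are included in the remainder. Since the torus is the omega-limit set of each of its points, no omega-limit trajectory is almost periodic either. The phenomenon does not depend on an indefinite energy.

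\begin{corollary}[Coercive energy]\label{cor-pos}
For every $n\ge1$ there is a smooth potential $U_1(\psi,q)$ on $\R^N\times\C$ with the following properties. It satisfies \eqref{U}, is invariant under $q\mapsto e^{i\alpha}q$, has bounded Hessian, and obeys $U_1\ge\frac18(|\psi|^2+|q|^2)$. The corresponding system has a localized solution $(\psi,q)$ whose component $\psi$ satisfies \eqref{mix} and is not asymptotically almost periodic.
\end{corollary}

All finite energy solutions of this system are global and bounded in $\E$.

\subsection*{Obstructions}
\begin{theorem}\label{obs}
Let $N\ge1$ and let $U$ be any potential satisfying \eqref{U}.
\begin{enumerate}
\item If $\psi_1,\psi_2$ are localized solutions and $\|\psi_1(t)-\psi_2(t)\|_{L^2}$ decays exponentially as $t\to-\infty$, or as $t\to+\infty$, then $\psi_1=\psi_2$.
\item If \eqref{KG} realizes $(M,X)$, then Assumption~\ref{A} holds and $\nu(t)=o(t)$. All Lyapunov exponents of all invariant measures vanish, and the topological entropy is zero.
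\end{enumerate}
\end{theorem}

By (1), localized solutions cannot form a horseshoe, or a homoclinic orbit to a hyperbolic breather. Theorems~\ref{main} and~\ref{obs} leave open only those flows for which $\nu(t)=o(t)$ but Assumption~\ref{B} fails, for example $\nu(t)\sim t/\log t$.

\subsection*{Strategy of the proof}
The functions \eqref{ansatz} solve \eqref{KG} if and only if
\begin{equation}\label{red}
\eps^2X^2\Phi-\Delta\Phi+\nabla U(\Phi)=0 .
\end{equation}
If $\Phi$ embeds the variables $(|x|^2,m)$ into $\R^N$, then \eqref{red} can be read as a definition of $U$, provided that the one-form $(\eps^2X^2\Phi-\Delta\Phi)\cdot d\Phi$ is exact. This is a linear condition on the metric induced by $\Phi$. The recipe fails at spatial infinity, where the image collapses to the vacuum and $U$ must remain smooth. There we have to solve the equation.

We start from a static family close to $Q(x)\mu(m)$, where $\mu$ embeds $M$ into a sphere. To set its tail in motion, we filter $t\mapsto\mu(\varphi_{\eps t}m)$ so that only frequencies in the gap $(-1,1)$ remain. Assumption~\ref{B} ensures that the filtered function is still smooth in $m$. The nonlinear correction to the tail is found by integrating the equation in $r$ from infinity, so that no radiation appears.

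Gluing this tail to the static core leaves a small error. Assumption~\ref{A} allows us to make the one-form above exact by a small, compactly supported change of the metric. G\"unther's theorem turns this change into a change of $\Phi$.

\section{Recovery of the potential}\label{s-pot}

Put $r=|x|$, $s=r^2$, and $Z=[0,\infty)\times M$. Smoothness on $Z$ always refers to the variables $(s,m)$, although we often use $r$ as the argument. A smooth function on $Z$ defines a smooth radial function on $\R^n\times M$, and $\Delta=4s\partial_s^2+2n\partial_s$. We extend smooth objects from $Z$ to $s<0$ by Seeley's operator \cite{Se}, which is linear and continuous in $C^\infty$.

The ground state is smooth in $s$, and $dQ/ds<0$ for all $s\ge0$. Indeed, $Q''(0)=0$ would force $Q$ to be constant, by uniqueness for the radial equation.

\begin{lemma}\label{ext}
Let $\Phi_0:Z\to\R^N$ be an injective immersion with $Q(4)\le|\Phi_0|<\frac32Q(0)$ for $r\le4$ and $|\Phi_0|=Q(r)$ for $r\ge4$. Let $\Phi_\eps\to\Phi_0$ as $\eps\to0$, uniformly on $Z$ and in $C^\infty_{loc}$. Suppose that $E_\eps:Z\to\R^N$ vanish for $r\ge4$, tend to zero in $C^\infty$, and that the forms $E_\eps\cdot d\Phi_\eps$ are exact. Then for small $\eps$ there are $W_\eps\in C_0^\infty(\R^N)$ such that
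\[
\nabla W_\eps(\Phi_\eps)=E_\eps\ \text{ on }Z,\qquad \supp W_\eps\subset\mathcal O,\qquad W_\eps\to0\ \text{ in }C^\infty .
\]
\end{lemma}

\begin{proof}
Write $E_\eps\cdot d\Phi_\eps=de_\eps$ with $e_\eps=0$ for $r\ge4$. Then $e_\eps\to0$ in $C^\infty$. Extend all maps to $s<0$. Choose $\sigma>0$ so small that $\Phi_0$ embeds $[-\sigma,49]\times M$ and obeys the stated bounds for $-\sigma\le s\le16$. Cut off the extensions of $e_\eps$ and $E_\eps$ so that they vanish for $s\le-\sigma/2$.

For small $\eps$, the map $(z,v)\mapsto\Phi_\eps(z)+v$, where $-\sigma<s(z)<49$, $v$ is normal at $z$ and $|v|<\rho$, parametrizes a tubular neighborhood. The radius $\rho$ and the bounds on all derivatives of the inverse map can be chosen independent of $\eps$. Let $\chi\in C_0^\infty(-1,1)$ equal $1$ near $0$, and set
\[
W_\eps(\Phi_\eps(z)+v)=\big(e_\eps(z)+E_\eps(z)\cdot v\big)\,\chi(|v|/\rho),
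\]
with $W_\eps=0$ outside the tube. This function is smooth and tends to zero in $C^\infty$. For $z\in Z$ with $r<7$, its tangential and normal derivatives at $\Phi_\eps(z)$ agree with those prescribed by $E_\eps(z)$.

If $\rho$ and $\eps$ are small, then $\supp W_\eps$ lies in the interior of $\mathcal O$. For $r\ge6$ we have $|\Phi_\eps|<Q(5)$, so $\nabla W_\eps(\Phi_\eps)=0=E_\eps$ there.
\end{proof}

\section{The static family}\label{s-static}

A map is \emph{free} if, in local coordinates, its first and second partial derivatives are linearly independent at every point.

\begin{lemma}\label{mu}
After multiplying $\theta$ by a positive constant, there is a free embedding $\mu:M\to\R^k$, with $k=k(\dim M)$, such that
\[
|\mu|=1,\qquad X\mu\cdot d\mu=\theta .
\]
\end{lemma}

\begin{proof}
Let $g_1$ be the given metric and let $\pi$ be the projection onto $\ker\theta$ along $X$. The metric $g=\theta\otimes\theta/\theta(X)+g_1(\pi\cdot,\pi\cdot)$ satisfies $g(X,\cdot)=\theta$. By Nash's theorem \cite{Na}, $(M,g)$ embeds isometrically into $\R^l$, with $l$ depending only on $\dim M$. Rescale the image into the unit cube.

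Let $\Xi$ consist of the $l^2$ vectors $e_i$ and $e_i\pm e_j$, $i<j$. The map
\[
T(y)=l^{-1}\big(e^{i\xi\cdot y}\big)_{\xi\in\Xi}\in\C^{l^2}=\R^k
\]
embeds the cube into the unit sphere and multiplies the metric by a constant. It is free. Indeed, let $P_1$ and $P_2$ be real homogeneous polynomials of degrees one and two. If $(P_1+P_2)(\partial)T$ vanishes at a point, then $iP_1-P_2=0$ on $\Xi$, whence $P_1=P_2=0$. The composition of a free map with an immersion is free, so we can let $\mu$ be $T$ composed with the rescaled embedding.
\end{proof}

Set $N_0=4k$. For $N>N_0$ we regard $\R^{4k}$ as a subspace of $\R^N$. Take a cutoff $\chi(s)$ equal to $1$ for $r\le3$ and to $0$ for $r\ge4$, and define
\begin{equation}\label{S}
S_\delta(s,m)=\big(Q\mu,\ \delta\chi\mu,\ \delta\chi s\mu,\ \delta\chi s^2\mu\big)=:c_\delta(s)\otimes\mu(m).
\end{equation}
The first component is an injective immersion of $Z$, hence so is $S_\delta$.

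\begin{proposition}\label{static}
For small $\delta>0$, the map $S_\delta$ is free for $r\le3$ and solves $\Delta S_\delta=\nabla U_\delta(S_\delta)$. Here $U_\delta=U_0+W_\delta$, with $\supp W_\delta\subset\mathcal O$ and $W_\delta\to0$ in $C^\infty$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Suppose that a linear combination of $\partial_i,\partial_i\partial_j,\partial_s,\partial_s\partial_i,\partial_s^2$ annihilates $S_\delta$ at a point with $r\le3$. The second component of \eqref{S} shows that the coefficients of $\partial_i$ and $\partial_i\partial_j$ vanish, because $\mu$ is free. The third then eliminates $\partial_s$ and $\partial_s\partial_i$, because $\mu$ and the $\partial_i\mu$ are independent. The fourth eliminates $\partial_s^2$.

Next, $E_\delta=\Delta S_\delta-\nabla U_0(S_\delta)$ has the form $f_\delta(s)\otimes\mu$. It vanishes for $r\ge4$ and tends to zero in $C^\infty$, since $S_0$ solves the unperturbed equation. As $|\mu|=1$, we have $E_\delta\cdot dS_\delta=f_\delta\cdot dc_\delta$. This form involves only $s$, so it is exact. Now apply Lemma~\ref{ext}.
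\end{proof}

We fix $\delta$ so small that $\|W_\delta\|_{C^j}<\eta/2$, where $j$ and $\eta$ are as in Theorem~\ref{main}, and that $|S_\delta|<\frac32Q(0)$. We write $S=S_\delta$. All constants below may depend on $\delta$.

\section{Nonradiating tails}\label{s-tail}

For a function $f$ on $[1,\infty)\times M$, let $|f|_j(r)$ be the maximum over $M$ of its derivatives in $(r,m)$ of order at most $j$.

\begin{proposition}\label{tail}
For small $\eps>0$ there is a smooth solution $\Theta_\eps$ of
\[
\eps^2X^2\Theta_\eps-\Delta\Theta_\eps+\nabla U_\delta(\Theta_\eps)=0\qquad\text{on }[1,\infty)\times M .
\]
For every $j$ it satisfies $|\Theta_\eps|_j(r)\le C_je^{-4r/5}$ uniformly in $\eps$, and $\Theta_\eps\to S$ in $C^\infty_{loc}$ as $\eps\to0$.
\end{proposition}

We prove this in three steps, with $0\le\eps\le1$.

\subsection*{Step 1: the linear tail}
Let $y(r)=r^{1-n/2}K_{n/2-1}(r)$ be the decaying radial solution of $\Delta y=y$. The ground state is $O(e^{-\kappa r})$ for every $\kappa<1$, and $G'(Q^2)Q=O(Q^3)$. Variation of constants therefore gives
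\begin{equation}\label{Qas}
Q(r)=c_0\,y(r)+O(e^{-5r/2})
\end{equation}
for some constant $c_0$. With the kernel $\Gamma$ from Lemma~\ref{kernel} and with $\mu_*=(\mu,0,0,0)$, put
\[
\Lambda_\eps(r,m)=c_0\int_\R\Gamma(r,t)\,\mu_*(\varphi_{\eps t}m)\,dt .
\]
We have $\eps^2X^2(\mu_*\circ\varphi_{\eps t})=\partial_t^2(\mu_*\circ\varphi_{\eps t})$. Integration by parts and Lemmas~\ref{growth} and~\ref{kernel} give
\[
(\eps^2X^2-\Delta+1)\Lambda_\eps=0,\qquad |\Lambda_\eps|_j(r)\le C_je^{-4r/5}.
\]
By dominated convergence, $\Lambda_\eps\to\Lambda_0=c_0y\mu_*$ in $C^\infty_{loc}$.

\subsection*{Step 2: integration from infinity}
The function $\N(\psi)=\psi-\nabla U_\delta(\psi)$ vanishes to third order at $0$. Choose $K$ with $|S|\le\frac12Ke^{-3r/4}$, and choose $\chi_1\in C_0^\infty(\R^N)$ equal to $1$ on the unit ball. The truncation $\widetilde\N(r,\psi)=\N(\psi)\chi_1(e^{3r/4}\psi/K)$ satisfies, for all $\psi$,
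\begin{equation}\label{Nest}
|\partial_r^i\partial_\psi^l\widetilde\N(r,\psi)|\le C_{il}\,e^{3(l-3)r/4}.
\end{equation}
Put $\varrho=r^{(n-1)/2}$. We look for a solution of the truncated equation in the form $\Theta_\eps=\Lambda_\eps+z/\varrho$. The equation for $z$ is
\begin{equation}\label{zeq}
(\partial_r^2-\eps^2X^2-1)z=B_\eps(z):=\frac{(n-1)(n-3)}{4r^2}\,z-\varrho\,\widetilde\N(r,\Lambda_\eps+z/\varrho).
\end{equation}

The function $\frac12I_0(\sqrt{\tau^2-t^2})\mathbf 1_{|t|<\tau}$ is a fundamental solution of $\partial_\tau^2-\partial_t^2-1$. It is nonnegative, and its integral in $t$ is $\sinh\tau$. Define
\[
\K_\eps f(r,m)=\frac12\int_0^\infty\!\!\int_{|t|<\tau}I_0\big(\sqrt{\tau^2-t^2}\big)\,f(r+\tau,\varphi_{\eps t}m)\,dt\,d\tau .
\]
Then $(\partial_r^2-\eps^2X^2-1)\K_\eps f=f$ whenever $f$ and its derivatives are $O(e^{-2r})$. By Lemma~\ref{growth}, and since $\nu(\tau)=o(\tau)$,
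\begin{equation}\label{Kest}
|\K_\eps f|_j(r)\le C_j\int_0^\infty e^{3\tau/2}\,|f|_j(r+\tau)\,d\tau .
\end{equation}
From \eqref{Nest} and the chain rule we obtain
\begin{align}
|B_\eps(z)-B_\eps(z')|_0&\le Cr^{-2}|z-z'|_0,\label{lip}\\
|B_\eps(z)|_j&\le C_jr^{-2}|z|_j+C_je^{-17r/8}.\label{tame}
\end{align}
For $j\ge1$, estimate \eqref{tame} presupposes a bound $|z|_{j-1}\le Ce^{-2r}$, on which $C_j$ then depends. To check it, note that each derivative of $\Lambda_\eps+z/\varrho$ of order less than $j$ is $O(e^{-3r/4})$. Hence the terms in which $\widetilde\N$ is multiplied only by such derivatives are $O(\varrho e^{-9r/4})$. In the remaining term, the derivative of order $j$ has a coefficient $O(e^{-3r/2})$.

Consider the iterates $z_0=0$, $z_{i+1}=\K_\eps B_\eps(z_i)$. We argue by induction on $j$. By \eqref{Kest} and \eqref{tame}, the functions $Z_i(r)=e^{2r}|z_i|_j(r)$ satisfy
\[
Z_{i+1}(r)\le C+C\int_r^\infty Z_i(r')\,\frac{dr'}{r'^2},
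\]
and so $Z_i(r)\le Ce^{C/r}$. In the same way, \eqref{lip} gives $e^{2r}|z_{i+1}-z_i|_0\le C(C/r)^i/i!$. Therefore the iterates converge to a smooth solution $z_\eps$ of $z=\K_\eps B_\eps(z)$, and
\begin{equation}\label{zest}
|z_\eps|_j(r)\le C_je^{-2r}\qquad\text{uniformly in }\eps\in[0,1].
\end{equation}
By \eqref{lip}, it is the only continuous solution which is $O(e^{-2r})$.

\subsection*{Step 3: the limit $\eps\to0$}
The function $z_*=\varrho(S-\Lambda_0)$ solves \eqref{zeq} with $\eps=0$, and it is $O(e^{-2r})$ by \eqref{Qas}. The difference $z_*-\K_0B_0(z_*)$ solves $z''=z$ and is $O(e^{-2r})$, so it vanishes.

By \eqref{zest}, the family $z_\eps$ is precompact in $C^\infty_{loc}$. By dominated convergence and uniqueness, every limit point as $\eps\to0$ equals $z_*$. Thus $\Theta_\eps\to S$, and the bounds in the proposition hold.

Finally, $|\Theta_\eps|\le Ke^{-3r/4}$ for small $\eps$. For large $r$ this follows from the uniform decay, and for bounded $r$ from the convergence. Hence the truncation is inactive, and Proposition~\ref{tail} is proved. \qed

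\section{Gluing}\label{s-glue}

\subsection*{The compatibility condition}
Let $d_M$ be the differential along $M$, and put $\dv f=r^{1-n}\partial_r(r^{n-1}f)$. To a map $\Phi$ on $Z$ we attach three components of its induced metric:
\[
a=\partial_r\Phi\cdot d_M\Phi,\qquad b=X\Phi\cdot d_M\Phi,\qquad c=|\partial_r\Phi|^2 .
\]
Here $a$ and $b$ are one-forms on $M$ depending on $r$. The Leibniz rule gives
\begin{align*}
X^2\Phi\cdot d_M\Phi&=L_Xb-\tfrac12d_M\,b(X),&\Delta\Phi\cdot d_M\Phi&=\dv a-\tfrac12d_Mc,\\
X^2\Phi\cdot\partial_r\Phi&=X(a(X))-\tfrac12\partial_r\,b(X),&\Delta\Phi\cdot\partial_r\Phi&=\dv c-\tfrac12\partial_rc .
\end{align*}
Consequently,
\begin{equation}\label{form}
\big(\eps^2X^2\Phi-\Delta\Phi+\nabla U_\delta(\Phi)\big)\cdot d\Phi=\D(a,b,c)+dP,
\end{equation}
where $P=U_\delta(\Phi)+\frac12(c-\eps^2b(X))$ and $\D$ is the linear operator
\[
\D(a,b,c)=\eps^2L_Xb-\dv a+\big(\eps^2X(a(X))-\dv c\big)\,dr .
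\]

\subsection*{Correction of the metric}
Let $\chi_2(r)$ vanish near $[0,1]$ and equal $1$ near $[2,\infty)$. Put
\[
\Psi_\eps=S+\chi_2(\Theta_\eps-S).
\]
From now on $a,b,c,P$ refer to $\Psi_\eps$, and $\beta$ denotes the one-form \eqref{form} for $\Psi_\eps$.

Call a family of smooth tensors on $Z$ \emph{negligible} if it vanishes for $r\ge2$ and tends to zero in $C^\infty$ as $\eps\to0$. By Propositions~\ref{static} and~\ref{tail}, $\beta$ is negligible. Call a triple $(\tilde a,\tilde b,\tilde c)$ \emph{admissible} if $\tilde a/r$, $\tilde b$ and $\tilde c/r^2$ are negligible. Since $r\,dr=\frac12ds$, the operator $\D$ maps admissible triples to negligible one-forms.

\begin{proposition}\label{corr}
There is an admissible triple for which $\beta+\D(\tilde a,\tilde b,\tilde c)$ is exact on $Z$.
\end{proposition}

\begin{proof}
Write
\[
\av f=\int_0^\infty f\,r^{n-1}dr,\qquad \I f(r)=r\int_0^1f(\tau r)\,\tau^{n-1}d\tau ,
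\]
so that $\dv\I f=f$. Suppose that $\av f=0$. If $f$ is negligible, then so is $\I f/r$. If $f/r$ is negligible, then so is $\I f/r^2$.

We fix two functions $p_0,p_1$, smooth in $s$ and vanishing for $r\ge2$, with
\[
\av{p_0}=1,\qquad \av{p_1}=\av{rp_1}=0,\qquad \av{\partial_rp_1}=1 .
\]
The last functional equals $-(n-1)\av{p_1/r}$ for $n\ge2$ and $-p_1(0)$ for $n=1$. So the three conditions on $p_1$ are linearly independent. Note that $\av{\I p_1}=\av{(2-r)p_1}=0$. A subscript $M$ will denote the part of a one-form along $M$.

\emph{The mean of $\beta_M$.} Since $a$ vanishes at $r=0$ and decays exponentially, \eqref{form} gives
\[
\av{\beta_M}=\eps^2L_X\av b+d_M\av P .
\]
As $\eps\to0$, Proposition~\ref{tail} and Lemma~\ref{mu} show that $\av b\to B\theta$ in $C^\infty(M)$, where $B=\av{|c_\delta|^2}$. Likewise $\av P\to\av{P_0}$, where $P_0=U_\delta(S)+\frac12|\partial_rS|^2$. The function $P_0$ does not depend on $m$. This follows from \eqref{form} with $\eps=0$ and $\Phi=S$, since $\partial_rS\cdot d_MS=0$. Set
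\[
\tilde b=p_0\big(B\theta-\av b\big),\qquad H=\eps^2B\ell+\av P-\av{P_0}.
\]
Then $\tilde b$ and $\beta_1=\beta+\D(0,\tilde b,0)-d(p_0H)$ are negligible. By Assumption~\ref{A},
\[
\av{(\beta_1)_M}=\eps^2BL_X\theta+d_M\av P-d_MH=0 .
\]

\emph{The rest of $\beta_M$.} Put $\tilde a_1=\I(\beta_1)_M$. Then
\[
\beta_2=\beta_1+\D(\tilde a_1,0,0)=f\,dr,
\]
where $f/r$ is negligible.

\emph{The radial part.} Let $J=\av f\in C^\infty(M)$ and $\tilde a_2=-(\I p_1)\,d_MJ$. The parts along $M$ cancel in
\[
\beta_3=\beta_2-d(p_1J)+\D(\tilde a_2,0,0)=f_1\,dr,\qquad f_1=f-J\partial_rp_1-\eps^2(\I p_1)X^2J .
\]
Here $f_1/r$ is negligible and $\av{f_1}=0$. With $\tilde c=\I f_1$ we get $\beta_3+\D(0,0,\tilde c)=0$. Altogether,
\[
\beta+\D(\tilde a_1+\tilde a_2,\tilde b,\tilde c)=d(p_0H+p_1J).\qedhere
\]
\end{proof}

The triple of Proposition~\ref{corr} consists of the three components of the negligible symmetric tensor
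\[
\tilde g_\eps=\tilde c\,dr^2+dr\otimes\tilde a+\tilde a\otimes dr+\frac{\tilde b\otimes\theta+\theta\otimes\tilde b}{\theta(X)}-\frac{\tilde b(X)\,\theta\otimes\theta}{\theta(X)^2}.
\]
To realize it, we use the local form of Nash's perturbation theorem.

\begin{theorem}[Nash, G\"unther]\label{NG}
Let $Y$ be a manifold, and let smooth maps $u_\eps:Y\to\R^N$ converge in $C^\infty_{loc}$ to a free map. Let $g_\eps$ be smooth symmetric two-tensors which are supported in a fixed compact set and tend to zero in $C^\infty$. Then for small $\eps$ there are smooth maps $v_\eps$, supported in a fixed compact subset of $Y$ and tending to zero in $C^\infty$, such that
\[
d(u_\eps+v_\eps)\cdot d(u_\eps+v_\eps)=du_\eps\cdot du_\eps+g_\eps .
\]
\end{theorem}

For supports in a coordinate ball, this is G\"unther's local theorem together with its estimates for higher derivatives \cite{Gu1,Gu2}; see also \cite[Ch.~1]{HH}. The general case follows by splitting $g_\eps$ with a finite partition of unity and treating the pieces in turn. The statement is also contained in Gromov's implicit function theorem, with its locality and continuity properties \cite[\S2.3.2]{Gr}.

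\subsubsection*{Conclusion of the proof of Theorem~\ref{main}}
For small $\sigma>0$, the extension of $S$ is free on $Y=\{-\sigma<s<9\}\times M$. Extend $\Psi_\eps$ by $S$ to $s<0$. Extend $\tilde g_\eps$ so that it vanishes for $s\le-\sigma/2$ and still tends to zero.

Theorem~\ref{NG} gives maps $\Phi_\eps=\Psi_\eps+v_\eps$ whose metric components on $Z$ are $(a+\tilde a,\,b+\tilde b,\,c+\tilde c)$. They coincide with $\Theta_\eps$ for $r\ge3$. They converge to $S$ uniformly and in $C^\infty_{loc}$. The error
\[
E_\eps=-\big(\eps^2X^2\Phi_\eps-\Delta\Phi_\eps+\nabla U_\delta(\Phi_\eps)\big)
\]
vanishes for $r\ge3$ and tends to zero in $C^\infty$. By \eqref{form}, the form $E_\eps\cdot d\Phi_\eps$ differs from $-\beta-\D(\tilde a,\tilde b,\tilde c)$ by an exact form. Hence it is exact, by Proposition~\ref{corr}.

Lemma~\ref{ext} now provides $W'_\eps$ with $\nabla W'_\eps(\Phi_\eps)=E_\eps$. Fix $\eps>0$ so small that $\|W'_\eps\|_{C^j}<\eta/2$ and that $\Phi_\eps(0,\cdot)$ is an embedding. Then $\Phi=\Phi_\eps$ solves \eqref{red} with $U=U_0+W_\delta+W'_\eps$. All its derivatives decay exponentially, by Proposition~\ref{tail}. Since $\Phi(0,\cdot)$ is an embedding, $m\mapsto\Phi(\cdot,m)$ is an injective immersion into $H^1$. \qed

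\section{Mixing solutions}\label{s-mix}

\subsubsection*{Proof of Corollary~\ref{cor-mix}}
Fayad \cite{Fa} proved that there are a vector $\alpha\in\R^3$ with rationally independent coordinates and a positive real-analytic function $f$ on $\mathbb T^3$ such that the flow of $X=\alpha/f$ is mixing. As a time change of an irrational linear flow, it is minimal and uniquely ergodic. Its invariant probability measure $\mathbf P$ has density proportional to $f$.

The closed form $\theta=\alpha\cdot dm$ is adapted. Moreover $\varphi_tm=m+\tau(m,t)\alpha$, where $\int_0^\tau f(m+t'\alpha)\,dt'=t$. Differentiating in $m$ gives $\|D\varphi_t\|\le C(1+|t|)$. Thus Theorem~\ref{main} applies.

For the solution $\psi_m$ we have $\gamma(t)=F(\varphi_{\eps t}m)$, where $F(m)=(\Phi(\cdot,m),\rho)_{L^2}$ is continuous. By unique ergodicity, the inner limit in \eqref{mix} equals
\[
C(\tau)=\int (F\circ\varphi_{\eps\tau})\,F\,d\mathbf P .
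\]
By mixing, $C(\tau)\to(\int F\,d\mathbf P)^2$. This proves \eqref{mix}.

Suppose that $\gamma=p+o(1)$ with $p$ almost periodic. Then $C$ is the autocorrelation function of $p$, so it is almost periodic. Having a limit at infinity, it is constant. Hence $\int F^2d\mathbf P=(\int F\,d\mathbf P)^2$, and $F$ is constant. This cannot hold for every $\rho$, because $m\mapsto\Phi(\cdot,m)$ is injective. \qed

\subsubsection*{Proof of Corollary~\ref{cor-pos}}
Choose a positive function $Q$, smooth in $s$, with $dQ/ds<0$ and $Q=y(r)$ for large $r$. The formula $G'(Q^2)=1-\Delta Q/Q$ defines a smooth function on $[0,Q(0)^2]$ which vanishes near $0$. Extend its primitive to $G\in C_0^\infty(0,\infty)$. Then Assumption~\ref{C} holds.

Corollary~\ref{cor-mix} gives a mixing solution $\psi$ for a potential $\frac12|\psi|^2+W_1(\psi)$ with $W_1\in C_0^\infty(\R^N\setminus0)$. Choose $R$ such that $\psi(x,t)\notin\supp W_1$ for $|x|\ge R$. Choose $\lambda\in(0,1)$ so small that
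\[
V(q)=\tfrac12|q|^2-\tfrac12\lambda^2G(|q|^2)\ge\tfrac14|q|^2 .
\]
The solitary wave $q=Q(\lambda r)e^{-i\omega t}$, with $\omega^2=1-\lambda^2$, solves the equation with potential $V$. Let $\chi_3$ vanish near $0$ and equal $1$ on $[\frac12Q(\lambda R)^2,\infty)$, and put
\[
U_1(\psi,q)=\tfrac12|\psi|^2+V(q)+\sigma^2\chi_3(|q|^2)\,W_1(\psi/\sigma).
\]
For small $\sigma>0$ this potential has all the stated properties. The pair $(\sigma\psi,q)$ is a solution. Indeed, $\chi_3=1$ near its values for $|x|\le R$, while $W_1$ vanishes near the values of $\psi$ for $|x|\ge R$. \qed

\section{Absence of hyperbolicity}\label{s-obs}

\subsubsection*{Proof of Theorem~\ref{obs}~(1)}
We divide by the symbol in a complex tube. This method is familiar from Paley--Wiener theory for equations with constant coefficients; see \cite[\S7.3]{Ho}.

By time reversal we may assume that $w=\psi_1-\psi_2$ satisfies $\|w(t)\|_{L^2}\le Ce^{2\gamma_0t}$ for $t\le0$, with $\gamma_0>0$. By \eqref{U},
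\[
(\partial_t^2-\Delta+1)w=Vw,\qquad |V(x,t)|+|w(x,t)|\le Ce^{-\kappa|x|},
\]
where $V$ is a matrix function. The Cauchy--Schwarz inequality gives
\[
\|e^{\kappa|x|/4}w(t)\|_{L^2}\le C\min(1,e^{\gamma_0t}).
\]
Write $\|f\|_{\eta,\gamma}=\|e^{\eta\cdot x-\gamma t}f\|_{L^2(\R^{n+1})}$. Then the property
\begin{equation}\label{PB}
\|w\|_{\eta,\gamma}<\infty\qquad\text{for all }|\eta|<B,\quad0<\gamma<\gamma_0,
\end{equation}
holds with $B=\kappa/4$. We show that if it holds for $B$, then it holds for $B+\kappa/2$.

\emph{Step 1: vanishing on the complex mass shell.} Let
\[
T_B=\{(p,\omega)=(\xi+i\eta,\tau+i\gamma):\ |\eta|<B,\ 0<\gamma<\gamma_0\}.
\]
The transform $\hat w(p,\omega)=\iint e^{-ip\cdot x+i\omega t}w\,dx\,dt$ is holomorphic in $T_B$, and $\widehat{Vw}$ is holomorphic in $T_{B+\kappa}$. In $T_B$ we have $\Pi\hat w=\widehat{Vw}$, where $\Pi=p\cdot p+1-\omega^2$. Since $\omega\ne0$, the set $\Sigma=\{\Pi=0\}\cap T_{B+\kappa}$ is a complex manifold. It is given by
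\[
\xi\cdot\eta=\tau\gamma,\qquad \tau^2-|\xi|^2=1-(|\eta|^2-\gamma^2).
\]

We claim that every component of $\Sigma$ meets $T_B$. Take a point of $\Sigma$. Then $h:=|\eta|^2-\gamma^2>0$. Otherwise the first equation would give $|\tau|\le|\xi|$, contradicting the second. The solutions of the first equation are
\[
(\xi,\tau)=(\xi^\perp,0)+u\,(\gamma\eta/|\eta|,\ |\eta|),\qquad \xi^\perp\perp\eta,\quad u\in\R .
\]
The second equation becomes $hu^2=1+|\xi^\perp|^2-h$. Now replace $(\eta,\gamma)$ by $\lambda(\eta,\gamma)$ with $0<\lambda\le1$, keeping $\xi^\perp$ and the vector $(\gamma\eta/|\eta|,|\eta|)$ fixed. We remain on $\Sigma$ if
\[
hu^2=1+|\xi^\perp|^2-\lambda^2h .
\]
The right-hand side increases as $\lambda$ decreases, so $u$ can be chosen continuously in $\lambda$. For small $\lambda$ this path lies in $T_B$, which proves the claim.

The function $\widehat{Vw}$ vanishes on $\Sigma\cap T_B$, hence on all of $\Sigma$. Therefore $F=\widehat{Vw}/\Pi$ is a holomorphic extension of $\hat w$ to $T_{B+\kappa}$.

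\emph{Step 2: division.} Let $f$ be holomorphic near the disc $|\zeta|\le\rho$, and let $\zeta_1,\zeta_2\in\C$. Malgrange's inequality states that
\[
\max(\rho,|\zeta_1|)\max(\rho,|\zeta_2|)\,|f(0)|\le\frac1{2\pi\rho}\int_{|\zeta|=\rho}|(\zeta-\zeta_1)(\zeta-\zeta_2)f(\zeta)|\,|d\zeta| .
\]
To verify it, replace each factor with $|\zeta_i|<\rho$ by $\rho-\bar\zeta_i\zeta/\rho$, which has the same modulus on the circle, and use the mean value property.

Let $|\eta|<B+\kappa/2$. We apply the inequality with $\rho=\kappa/2$ and $f(\zeta)=F(p+\zeta e,\omega)$, where $e=\eta/|\eta|$, or any unit vector if $\eta=0$. We let $\zeta_1,\zeta_2$ be the roots of the monic polynomial $\Pi(p+\zeta e,\omega)$. Then $|\zeta_1+\zeta_2|=2|p\cdot e|\ge2|\eta|$. Taking $L^2$ norms in $(\xi,\tau)$ and using Plancherel's theorem, we obtain
\begin{equation}\label{div}
\|F(\cdot+i\eta,\cdot+i\gamma)\|_{L^2}\le\frac{C}{1+|\eta|}\ \sup_{|\eta'-\eta|\le\kappa/2}\|Vw\|_{\eta',\gamma},
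\end{equation}
with $C$ depending only on $\kappa$ and $n$. The right-hand side is locally bounded in $(\eta,\gamma)$. By the Paley--Wiener theorem for tubes, \eqref{PB} holds with $B+\kappa/2$.

\emph{Step 3: conclusion.} By induction, \eqref{PB} holds for every $B$. For $|\eta'-\eta|\le\kappa/2$ we have $e^{\eta'\cdot x}|V|\le Ce^{\eta\cdot x}$. Hence \eqref{div} yields
\[
\|w\|_{\eta,\gamma}\le C(1+|\eta|)^{-1}\|w\|_{\eta,\gamma}
\]
with $C$ independent of $\eta$. Taking $|\eta|$ large, we conclude that $w=0$. \qed

\subsubsection*{Proof of Theorem~\ref{obs}~(2)}
For Assumption~\ref{A} we follow \cite{T17}. Let $\theta_0=\int X\Phi\cdot d_M\Phi\,dx$. Then $\theta_0(X)\ge0$, and \eqref{red} gives
\[
\eps^2L_X\theta_0=d_M\int\Big(\frac{\eps^2}2|X\Phi|^2-\frac12|\nabla\Phi|^2-U(\Phi)\Big)dx .
\]
If $\theta_0(X)$ vanished on an arc of an orbit, the corresponding solution would be static on a time interval. This is impossible, because $M$ is immersed in $\E$ and $X\ne0$. Hence $\theta=\int_0^1\varphi_t^*\theta_0\,dt$ is adapted.

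Suppose that an ergodic invariant measure has a nonzero Lyapunov exponent. By Pesin's stable manifold theorem \cite{BP}, there are two distinct points whose orbits approach each other exponentially in one direction of time. The corresponding solutions are distinct and localized, which contradicts part (1). So all exponents vanish.

Ruelle's inequality and the variational principle now show that the topological entropy is zero. Finally, $\lim_{t\to\infty}t^{-1}\log\max_M\|D\varphi_{\pm t}\|$ is the supremum of the top exponents of $\varphi_{\pm t}$ over all ergodic measures \cite{Sc}. Thus $\nu(t)=o(t)$. \qed

\appendix
\section{Appendix: A kernel with spectrum in the gap}\label{s-app}

In this appendix Assumption~\ref{B} is in force. By subadditivity, $\nu(t)/t$ has a limit as $t\to\infty$. Assumption~\ref{B} forces this limit to be zero.

\begin{lemma}\label{growth}
For every $j$ there are $C_j$ and $L_j$ such that
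\[
\|f\circ\varphi_t\|_{C^j(M)}\le C_je^{L_j\nu(t)}\|f\|_{C^j(M)}.
\]
\end{lemma}

\begin{proof}
The first derivative of $\varphi_t$ is bounded by $e^{\nu(t)}$. A covariant derivative of higher order solves the variational equation along the orbit, with a source which is a polynomial with bounded coefficients in the derivatives of lower order. In Duhamel's formula, both the propagator and the length of the time interval are at most $e^{\nu(t)}$. The claim follows by induction and the chain rule.
\end{proof}

\begin{lemma}\label{kernel}
There is a smooth real function $\Gamma(r,t)$ on $[1,\infty)\times\R$ such that $(\partial_t^2-\Delta+1)\Gamma=0$, $\int\Gamma(r,t)\,dt=y(r)$, and
\[
\int_\R e^{L\nu(t)}\,|\partial_r^l\partial_t^i\Gamma(r,t)|\,dt\le C_{L,l,i}\,e^{-4r/5}\qquad\text{for all }L,l,i\ge0 .
\]
\end{lemma}

\begin{proof}
The space $\mathcal A_L=L^1(\R,e^{L\nu(t)}dt)$ is a Banach algebra under convolution. Since $\nu(t)=o(t)$, its characters are the evaluations of the Fourier transform at real points. Hence the spectral radius of $f\in\mathcal A_L$ is $\sup|\hat f|$.

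We use Beurling's theorem \cite[Theorem 1.3.7]{Bj}. Under Assumption~\ref{B}, for any compact set and any neighborhood of it, there is a cutoff $0\le\zeta\le1$, equal to $1$ on the set and supported in the neighborhood, whose inverse Fourier transform $\check\zeta$ lies in every $\mathcal A_L$. All derivatives of $\check\zeta$ are bounded. Interpolation on unit intervals shows that they also lie in every $\mathcal A_L$.

Choose even cutoffs $\zeta_0,\zeta_1$ of this kind, with $\zeta_0(0)=1$, $\zeta_1=1$ on $\supp\zeta_0$, and $\supp\zeta_1\subset[-\frac14,\frac14]$. The inverse transform of $\omega\zeta_1$ has spectral radius at most $\frac14$. Since $\omega^j\zeta_0=(\omega\zeta_1)^j\zeta_0$,
\begin{equation}\label{pow}
\|(\omega^j\zeta_0)^\vee\|_{\mathcal A_L}\le C_L3^{-j}.
\end{equation}

The function
\[
y(r,\omega)=r^{1-n/2}K_{n/2-1}\big(r\sqrt{1-\omega^2}\big)=\sum_{j\ge0}y_j(r)\,\omega^j
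\]
is holomorphic and even in $|\omega|<1$, and it solves $\Delta y=(1-\omega^2)y$. On the circle $|\omega|=\frac12$ we have $\operatorname{Re}\sqrt{1-\omega^2}\ge\sqrt3/2>\frac45$. Cauchy's estimates give
\[
|\partial_r^ly_j(r)|\le C_l\,2^je^{-4r/5},\qquad r\ge1 .
\]
Let $\Gamma(r,\cdot)$ be the inverse Fourier transform of $\zeta_0(\omega)y(r,\omega)$. It is real, solves the equation, and has integral $y(r,0)=y(r)$. Expanding in powers of $\omega$ and summing with the help of \eqref{pow}, we obtain the required bounds.
\end{proof}

\end{document}
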